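\documentclass[12pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ud}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{\overline{\Pi}}
\newcommand{\eq}{\mathbf{e}}
\newcommand{\lev}{L\'evy }

\title[Hysteretic strategies for L\'evy processes]{On the optimality of hysteretic strategies for L\'evy processes with two-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A process, free or reflected at zero, is driven by one of two stochastically ordered \lev processes, and each change of driver has a fixed cost. We find the exact condition under which a hysteretic (two-threshold) strategy minimizes the expected discounted cost for all convex running costs and all drifts compatible with the order. The upward jumps of the upper process and the downward jumps of the lower process must have densities that are nonincreasing in the jump size. Both processes may have two-sided jumps and unbounded variation. When they differ by a drift, the optimally controlled process is the hysteretic version of the refracted-reflected \lev process, and the condition is unimodality of the \lev measure.

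\noindent\small{\textbf{Key words:} \lev processes; optimal switching; hysteresis; refracted-reflected processes; dividends; queues.}
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a process that can be run in two modes, each of them a \lev process, with a fee for every change of mode. A strategy is \emph{hysteretic} if it moves to the lower mode when the process reaches a level $b$, and returns to the upper mode only when the process has fallen to a level $a<b$. We determine when such a strategy is optimal among all strategies.

If the modes differ by a drift and $a=b$, one obtains the refracted \lev process of Kyprianou and Loeffen \cite{KL}. P\'erez and Yamazaki \cite{PY} added reflection at zero and developed the fluctuation theory of the resulting process in the spectrally negative case. They proposed it as the optimally controlled surplus of an insurer, and as a model of queues and inventories whose input is throttled at high levels.

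In insurance, the optimality of this process for dividends paid at a bounded rate with capital injection was proved by P\'erez, Yamazaki and Yu \cite{PYY}. Noba \cite{N} extended it to processes with two-sided jumps, and \cite{NPY} treats convex running costs without reflection. In all of these papers the rate is changed free of charge. The assumption matters: with a Brownian component, refraction turns the dividend on and off infinitely often in finite time, so any positive fee makes its cost infinite.

In queues and inventories, such fees have long been part of the model, and hysteresis is the standard response. Tijms \cite{T} analyzed hysteretic policies for the M/G/1 workload, and Doshi, van der Duyn Schouten and Talman \cite{DDT} did so for production with compound Poisson demand. Optimality among all policies was established for Brownian models \cite{R,CP,OV,VV}, for the M/M/1 queue \cite{LS,KS}, for the M/G/1 queue with a removable server \cite{FK}, and recently for an Ornstein--Uhlenbeck model \cite{XY}. On the other hand, Azcue, Frostig and Muler \cite{AFM} found examples in the finite-capacity model of \cite{DDT} where the policy proposed there is not optimal. We know of no published optimality result for modes with general jumps in both directions.

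We prove that hysteresis is optimal for two ordered \lev modes and convex running costs, with or without reflection, if the upward jumps of the upper mode and the downward jumps of the lower mode have monotone densities (Theorem \ref{main}). The modes may have different \lev measures. We also prove that the condition cannot be weakened (Theorem \ref{sharp}).

There are two obstacles. Fixed costs destroy the convexity of the value function, on which the arguments for refraction rest. Moreover, two-sided jumps overshoot both thresholds, so scale functions are not available. Our main tool is a maximum principle for a spliced function (Lemma \ref{splice}). If the derivatives of the two value functions touch at a point, we join the left part of one to the right part of the other. Monotone densities force the result to be increasing, and this contradicts the ordering of the modes. We carry this out on a lattice and pass to the limit, in the manner of Kushner and Dupuis \cite{KD}. The role of monotone densities was suggested by Vigon's theory of philanthropy \cite{Vi}, although no result from that theory is used.

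Section \ref{sec_model} sets up the problem and states the results. Section \ref{sec_walk} solves the problem for random walks, and Section \ref{sec_limit} deduces the result for \lev processes. Section \ref{sec_sharp} proves necessity. Two standard lemmas are proved in the appendix.

\section{Hysteretic \lev processes}\label{sec_model}

\subsection{The two modes}
Let $(X^0,X^1)$ be a two-dimensional \lev process, started at the origin, with respect to a filtration $(\mathcal F_t)$ that satisfies the usual conditions. The dependence between the coordinates is arbitrary. We fix $p\ge1$, assume $\E|X^i_1|^p<\infty$, and write
\[
\log\E e^{\ii\theta X^i_1}=\ii\theta\mu_i-\frac{\sigma_i^2\theta^2}{2}+\int_{\R}(e^{\ii\theta y}-1-\ii\theta y)\Pi_i(\ud y),\qquad i=0,1.
\]
For $y>0$, let $\oP_i^+(y):=\Pi_i((y,\infty))$ and $\oP_i^-(y):=\Pi_i((-\infty,-y))$. Mode $0$ is the upper mode, in the following sense.

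\medskip\noindent
\textbf{(O)} We have $\sigma_0=\sigma_1=:\sigma$, $\oP_0^+\ge\oP_1^+$, $\oP_0^-\le\oP_1^-$, and
\[
\mu_0-\mu_1\ge\int_0^\infty\big(\oP_0^+-\oP_1^++\oP_1^--\oP_0^-\big)(y)\,\ud y .
\]

This holds, for instance, if $X^1_t=X^0_t-\delta t$ with $\delta\ge0$, or if $X^0$ is $X^1$ plus an independent subordinator. The decisive condition is the next one.

\medskip\noindent
\textbf{(U)} The functions $\oP_0^+$ and $\oP_1^-$ are convex on $(0,\infty)$.

\medskip
Equivalently, $\Pi_0$ has a nonincreasing density on $(0,\infty)$ and $\Pi_1$ has a nondecreasing density on $(-\infty,0)$. When $\Pi_0=\Pi_1$, this says that the \lev measure is \emph{unimodal} about zero. Completely monotone densities have this property, as do the \lev measures of all self-decomposable laws.

\subsection{The control problem}
The state space $E$ is $\R$ or $[0,\infty)$. Fix a starting point $x\in E$ and a starting mode $i$. A \emph{strategy} is a sequence of stopping times $0=T_0\le T_1\le\cdots$ that tends to infinity a.s. Put $i_n:=i+n \bmod 2$ and $I_t:=i_n$ for $T_n<t\le T_{n+1}$. The controlled process is $U:=S+R$, where
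\[
S_t:=x+\int_0^t(1-I_s)\,\ud X^0_s+\int_0^tI_s\,\ud X^1_s .
\]
Here $R_t:=\sup_{s\le t}(-S_s)\vee0$ if $E=[0,\infty)$, and $R:=0$ if $E=\R$.

Let $q>0$ and $\beta\ge0$. Leaving mode $i$ costs $K_i\ge0$, where $K_0+K_1>0$. The cost of a strategy is
\begin{equation}\label{cost}
\E\Big[\int_0^\infty e^{-qt}h_{I_t}(U_t)\,\ud t+\beta\int_0^\infty e^{-qt}\,\ud R_t+\sum_{n\ge1}e^{-qT_n}K_{i_{n-1}}\Big],
\end{equation}
and $v_i(x)$ denotes its infimum over all strategies. The running costs satisfy the following assumption.

\medskip\noindent
\textbf{(C)} The functions $h_0,h_1:E\to\R$ are convex, $h_0-h_1$ is nondecreasing, and $|h_i(x)|\le C(1+|x|^p)$. If $E=[0,\infty)$, then $x\mapsto h_1(x)+q\beta x$ is nondecreasing.

\medskip
Here and below, $C$ is a constant whose value may change. The basic example is $h_i=h+c_i$, with a convex holding cost $h$ and operating costs $c_i\in\R$.

Let $a,b\in[-\infty,\infty]$ be such that $\Gamma_0:=E\cap[b,\infty)$ and $\Gamma_1:=E\cap(-\infty,a]$ are disjoint. The \emph{hysteretic strategy} with thresholds $(a,b)$ is given by
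\[
T_{n+1}:=\inf\{t\ge T_n:U_t\in\Gamma_{i_n}\},\qquad n\ge0 .
\]
Either set may be empty, in which case the corresponding mode is never left. Between consecutive switches, the driving process must oscillate by at least the distance between $\Gamma_0$ and $\Gamma_1$. Since paths are c\`adl\`ag, $T_n\to\infty$. We call the hysteretic strategy \emph{optimal} if it attains $v_i(x)$ for all $x$ and $i$.

\subsection{Main results}

\begin{theorem}\label{main}
Assume {\rm\textbf{(O)}}, {\rm\textbf{(U)}} and {\rm\textbf{(C)}}. Then $v_0-v_1$ is continuous and nondecreasing, with values in $[-K_1,K_0]$. The hysteretic strategy with
\[
\Gamma_0=\{v_0-v_1=K_0\},\qquad \Gamma_1=\{v_0-v_1=-K_1\}
\]
is optimal.
\end{theorem}

\begin{theorem}\label{sharp}
Assume that {\rm\textbf{(O)}} holds and {\rm\textbf{(U)}} fails, and let $E$ be either $\R$ or $[0,\infty)$. After adding a suitable positive drift to $X^0$, or a suitable negative drift to $X^1$, one can choose $q,\beta,K_0,K_1$ and a piecewise linear $h_0=h_1$ satisfying {\rm\textbf{(C)}} so that no hysteretic strategy is optimal.
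\end{theorem}

The change of drift preserves \textbf{(O)}. Thus, for given Gaussian and jump parts, \textbf{(U)} is necessary and sufficient for hysteresis to be optimal for all drifts and costs allowed by \textbf{(O)} and \textbf{(C)}.

\begin{remark}\rm
Theorem \ref{sharp} concerns the whole class \textbf{(C)}; for a particular cost, hysteresis may be optimal without \textbf{(U)}. We do not treat the long-run average criterion, more than two modes, or modes with different Gaussian coefficients.
\end{remark}

\subsection{Applications}
We first remove $\beta$ from the problem. Integrating by parts and using $\E S_t=x+\E\int_0^t\mu_{I_s}\ud s$, we get
\begin{equation}\label{beta}
\E\int_0^\infty e^{-qt}\,\ud R_t=\E\int_0^\infty e^{-qt}(qU_t-\mu_{I_t})\,\ud t-x .
\end{equation}
Hence, for $E=[0,\infty)$, replacing $h_i(y)$ by $h_i(y)+q\beta y-\beta\mu_i$ and $\beta$ by $0$ adds $\beta x$ to every cost. The new running costs are nondecreasing. Identity \eqref{beta} also holds for any other nondecreasing adapted process of finite expected discounted cost that keeps the state nonnegative. Such a process dominates $R$, so nothing is gained by injecting more than $R$.

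Taking $h_0=0$ and $h_1=-\delta$ solves the dividend problem of \cite{PY} with switching fees.

\begin{corollary}
Let the surplus be a \lev process with finite mean and unimodal \lev measure. Dividends are paid at rate $0$ or $\delta$, starting and stopping them costs $K_0$ and $K_1$, and capital must be injected, at unit cost $\beta$, to keep the surplus nonnegative. Then there are thresholds $a,b\in[-\infty,\infty]$ for which the following strategy maximizes the expected discounted dividends net of costs: start paying when the surplus is at or above $b$, stop when it is at or below $a$, and inject capital by reflection at zero.
\end{corollary}

For queues, let $X^i$ be the work that arrives minus the service capacity in mode $i$. Theorem \ref{main} allows the lower mode to change the arrival rate, the job sizes and the service speed at once, as long as \textbf{(O)} holds. The throttling of arrivals discussed in \cite{PY} can therefore be modeled by removing jobs, and not only by subtracting a drift.

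\subsection{Two preliminary lemmas}
The following lemmas use neither \textbf{(O)} nor \textbf{(U)}. Their proofs are in Appendix \ref{app}.

\begin{lemma}\label{moments}
Let $B_t$ be the sum of the moduli of all jumps of $X^0$ and $X^1$ up to time $t$ that exceed $1$ in modulus. For every strategy, $\sup_{s\le t}|S_s-x|\le A_t+B_t$ for some random variable $A_t$, and
\[
\|A_t\|_{2p}+\|B_t\|_p\le C(1+t).
\]
The constant does not depend on the strategy.
\end{lemma}

Write $U^i$ for the controlled process that stays in mode $i$. Given functions $V_0,V_1$ on $E$, set
\[
M^i_t:=e^{-qt}V_i(U^i_t)+\int_0^te^{-qs}h_i(U^i_s)\,\ud s .
\]

\begin{lemma}[Verification]\label{verif}
Let $\beta=0$. Let $V_0,V_1$ be continuous with $|V_i(x)|\le C(1+|x|^p)$, and suppose that $D:=V_0-V_1$ is nondecreasing with values in $[-K_1,K_0]$. Put $\Gamma_0:=\{D=K_0\}$, $\Gamma_1:=\{D=-K_1\}$ and $\tau_i:=\inf\{t\ge0:U^i_t\in\Gamma_i\}$. Suppose that, for all $x$, $t$ and $i$,
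\begin{equation}\label{mart}
\E_xM^i_t\ge V_i(x)\qquad\text{and}\qquad \E_xM^i_{t\wedge\tau_i}=V_i(x).
\end{equation}
Then $V_i=v_i$, and the hysteretic strategy defined by $\Gamma_0,\Gamma_1$ is optimal. The same holds with $E\cap\eps\Z$ in place of $E$ when $X^0$ and $X^1$ take values in $\eps\Z$.
\end{lemma}

\section{The case of random walks}\label{sec_walk}

Write $\Delta f(x):=f(x+1)-f(x)$. For $i=0,1$, let $\pi_i(n)\ge0$, $n\in\Z\setminus\{0\}$, be jump rates with $\sum_n|n|\pi_i(n)<\infty$, and define
\[
L_if(x):=\sum_n\pi_i(n)\big(f(x+n)-f(x)\big),\qquad Q_i:=q-L_i .
\]
Let $\Lambda$ be $\Z$, $\Z_+=\{0,1,\dots\}$, or a finite interval of $\Z$, and let $h_0,h_1:\Lambda\to\R$. We assume the following.

\medskip\noindent
\textbf{(O$'$)} $(L_0-L_1)f(x)=\sum_n\eta(n)\Delta f(x+n)$ for a summable $\eta\ge0$ with $\eta(0),\eta(-1)>0$.

\noindent
\textbf{(U$'$)} $\pi_0(n)$ and $\pi_1(-n)$ are nonincreasing in $n\ge1$.

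\noindent
\textbf{(C$'$)} The $k_i:=\Delta h_i$ are nondecreasing, and $q\beta_-\le k_1\le k_0\le q\beta_+$ for constants $\beta_-<\beta_+$.

\medskip
Functions $V_i$ on $\Lambda$ are always extended to $\Z$ linearly, with slope $\beta_-$ to the left of $\Lambda$ and slope $\beta_+$ to its right.

\begin{proposition}\label{walk}
There are $V_0,V_1$ with $\beta_-\le\Delta V_i\le\beta_+$ such that $D:=V_0-V_1$ is nondecreasing and, on $\Lambda$,
\begin{equation}\label{bellman}
m_i:=h_i-Q_iV_i\ge0,\qquad -K_1\le D\le K_0,\qquad m_0\,(K_0-D)=m_1\,(K_1+D)=0 .
\end{equation}
\end{proposition}

We use the elementary maximum principle: if $f$ attains its minimum over $\Z$ at $x$, then $Q_if(x)\le qf(x)$. In particular, if $f$ vanishes off a finite set and $Q_if\ge0$ on that set, then $f\ge0$. Consequently, for any prescribed values of $Q_if$ on a finite set, there is exactly one such $f$ vanishing off the set.

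Until the last step of the proof, we take $\Lambda=\{0,\dots,N\}$ and put $\Lambda':=\{0,\dots,N-1\}$. We also assume that the $k_i$ are strictly increasing and that $q\beta_-<k_1\le k_0<q\beta_+$ on $\Lambda'$.

\subsection{The Bellman equation}
Let $r:=q+\sum_n(\pi_0(n)+\pi_1(n))$. Then $J_i:=r-Q_i$ is convolution with a nonnegative kernel of mass $r-q$. With $Y_i:=(h_i+J_iV_i)/r$, the map
\[
(V_0,V_1)\longmapsto\big(\min(Y_0,Y_1+K_0),\ \min(Y_1,Y_0+K_1)\big)
\]
is a contraction of ratio $1-q/r$ in the supremum norm on $\Lambda$. Let $(V_0,V_1)$ be its fixed point, which depends continuously on $(h_0,h_1)$. With $H:=Y_0-Y_1$, we have on $\Lambda$
\begin{equation}\label{clamp}
D=(-K_1)\vee H\wedge K_0,\qquad m_0=r(H-K_0)^+,\qquad m_1=r(-K_1-H)^+ .
\end{equation}
So \eqref{bellman} holds, and it remains to prove that $D$ is nondecreasing.

If the increments of $V_0$ and $V_1$ lie in $[\beta_-,\beta_+]$, then on $\Lambda'$ those of $Y_0$ and $Y_1$, and hence those of the two minima, lie in $(\beta_-,\beta_+)$. Therefore $w_i:=\Delta V_i$ satisfies
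\begin{equation}\label{weq}
\beta_-<w_i<\beta_+\quad\text{and}\quad Q_iw_i=k_i-\Delta m_i\qquad\text{on }\Lambda' .
\end{equation}
Also, $w_i=\beta_-$ to the left of $\Lambda'$ and $w_i=\beta_+$ to its right.

\subsection{The splicing lemma}

\begin{lemma}\label{splice}
Let $u_0\ge u_1$ be functions on $\Z$, both equal to $\beta_-$ to the left of $\Lambda'$ and to $\beta_+$ to its right, with $u_0>\beta_-$ and $u_1<\beta_+$ on $\Lambda'$. Let $z\in\Lambda'$, and suppose that
\begin{align*}
Q_0u_0&=k_0\ \text{ on }\{0,\dots,z-1\}, & Q_0u_0(z)&\ge k_0(z),\\
Q_1u_1&=k_1\ \text{ on }\{z+1,\dots,N-1\}, & Q_1u_1(z)&\le k_1(z).
\end{align*}
Then $u_0(z)>u_1(z)$.
\end{lemma}

\begin{proof}
Suppose that $u_0(z)=u_1(z)$. Let $W:=u_0$ on $(-\infty,z]$ and $W:=u_1$ on $[z,\infty)$. Then
\begin{align}
Q_0W(x)&=Q_0u_0(x)+\sum_{y>z}\pi_0(y-x)(u_0-u_1)(y),\qquad x\le z,\label{left}\\
Q_1W(x)&=Q_1u_1(x)-\sum_{y<z}\pi_1(y-x)(u_0-u_1)(y),\qquad x\ge z.\label{right}
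\end{align}
By \textbf{(U$'$)}, the sum in \eqref{left} is nondecreasing in $x$ and the sum in \eqref{right} is nonincreasing in $x$. So $Q_0W$ is strictly increasing on $\{0,\dots,z\}$, and $Q_1W$ is strictly increasing on $\{z,\dots,N-1\}$. Since $Q_i$ commutes with $\Delta$, the function $F:=\Delta W$ satisfies
\[
Q_0F>0\ \text{ on }\{0,\dots,z-1\},\qquad Q_1F>0\ \text{ on }\{z,\dots,N-2\}.
\]
Moreover, $F(-1)=u_0(0)-\beta_->0$, $F(N-1)=\beta_+-u_1(N-1)>0$, and $F$ vanishes off $\{-1,\dots,N-1\}$. By the maximum principle, $F$ cannot attain a nonpositive minimum in $\{0,\dots,N-2\}$. Hence $F\ge0$ on $\Z$ and $F(z)>0$. By \textbf{(O$'$)},
\[
(L_0-L_1)W(z)\ge\eta(0)F(z)>0 .
\]
But \eqref{left} and \eqref{right} at $x=z$ give
\[
(L_0-L_1)W(z)=Q_1W(z)-Q_0W(z)\le k_1(z)-k_0(z)\le0,
\]
a contradiction.
\end{proof}

The next lemma upgrades weak monotonicity of $D$ to a property that survives perturbation.

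\begin{lemma}\label{strict}
Suppose that $D$ is nondecreasing. Then for each $z\in\Lambda'$, at least one of the following holds:
\begin{equation}\label{three}
D(z)<D(z+1),\qquad m_0(z+1)>0,\qquad m_1(z)>0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $w_0\ge w_1$ on $\Z$. Assume that $D(z)=D(z+1)$, that is, $w_0(z)=w_1(z)$.

(i) Suppose $-K_1<D(z)<K_0$. Then $m_0=0$ on $\{0,\dots,z+1\}$ and $m_1=0$ on $\{z,\dots,N\}$. By \eqref{weq}, Lemma \ref{splice} applies with $u_i=w_i$, so this case cannot occur.

(ii) Suppose $D(z)=K_0$, and let $b:=\min\{x\in\Lambda:D(x)=K_0\}\le z$. For $y\in\Lambda'$, let $\xi_y$ be the function that vanishes off $\{0,\dots,y\}$ and satisfies
\[
Q_0\xi_y=\Delta m_0\quad\text{on }\{0,\dots,y\},
\]
and put $\xi_{-1}:=0$. Since $m_0$ vanishes below $b$ and $m_0(b)\ge0$, we have $\xi_{b-1}\ge0$.

We show by induction that $\xi_y\ge0$ and $\xi_y\not\equiv0$ for $y=b,\dots,z$. Assume $\xi_{y-1}\ge0$, and set
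\[
u_0:=w_0+\xi_{y-1},\qquad u_1:=w_1,\qquad \chi:=\Delta m_0(y)-Q_0\xi_{y-1}(y).
\]
Then $u_0\ge u_1$, and $u_0(y)=u_1(y)$ because $D(y)=D(y+1)=K_0$. By \eqref{weq}, $Q_0u_0=k_0$ on $\{0,\dots,y-1\}$ and $Q_0u_0(y)=k_0(y)-\chi$. Since $m_1$ vanishes on $\{b,\dots,N\}$, we also have $Q_1u_1=k_1$ on $\{y,\dots,N-1\}$. If $\chi\le0$, this contradicts Lemma \ref{splice} at the point $y$. Hence $\chi>0$. Now $Q_0(\xi_y-\xi_{y-1})=\chi\,1_{\{y\}}$ on $\{0,\dots,y\}$, so $\xi_y-\xi_{y-1}$ is nonnegative and not identically zero. This completes the induction.

Finally, $\sum_{x\in\Z}Q_0\xi_z(x)=q\sum_x\xi_z(x)$, and $Q_0\xi_z\le0$ off $\{0,\dots,z\}$. Therefore
\[
m_0(z+1)=m_0(0)+\sum_{x=0}^zQ_0\xi_z(x)\ge q\sum_x\xi_z(x)>0 .
\]

(iii) Suppose $D(z)=-K_1$. Replace $x$ by $N-x$ and exchange the two modes. All assumptions are preserved, with $\eta(-n-1)$ in place of $\eta(n)$ and $-\beta_\mp$ in place of $\beta_\pm$. Case (ii) then gives $m_1(z)>0$.
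\end{proof}

\subsection{Proof of Proposition \ref{walk}}
Replace $h_1$ by $h_1+c$, and let $\mathcal C$ be the set of $c\in\R$ for which $D$ is nondecreasing. It is closed, because the fixed point is continuous in $c$. It contains all large $c$. Indeed,
\[
rH=h_0-h_1-c+J_1D+(L_0-L_1)V_0,
\]
and the last two terms are bounded uniformly in $c$; so $D\equiv-K_1$ for large $c$, by \eqref{clamp}. The set $\mathcal C$ is also open. Each inequality in \eqref{three} persists under small changes of $c$, and by \eqref{bellman} each implies $D(z)\le D(z+1)$. Hence $\mathcal C=\R$, and in particular $0\in\mathcal C$.

To remove the strictness assumptions, replace $k_i$ by $(1-s)k_i+s\tilde k$, where $\tilde k$ is strictly increasing with values in $(q\beta_-,q\beta_+)$, and let $s\downarrow0$.

If $\Lambda$ is infinite, apply the result to $\Lambda\cap[-N,N]$. The solutions have uniformly bounded increments. At least one of $m_0(0)$ and $m_1(0)$ vanishes, and for that mode $qV_i(0)=h_i(0)+L_iV_i(0)$ is bounded uniformly in $N$. Since $D$ is bounded, a subsequence of the solutions converges pointwise. By dominated convergence the limit satisfies \eqref{bellman}, and its $D$ is nondecreasing.\qed

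\section{The case of \lev processes}\label{sec_limit}

We now prove Theorem \ref{main}. By \eqref{beta}, we may assume that $\beta=0$, and that the $h_i$ are nondecreasing when $E=[0,\infty)$.

\subsection{Approximating walks}
For $\eps\in(0,1)$, set
\[
\gamma_i:=\mu_i-\int_\eps^\infty\big(\oP_i^+-\oP_i^-\big)(y)\,\ud y .
\]
By \textbf{(O)}, $\gamma_0\ge\gamma_1$. Also, $\eps|\gamma_i|\to0$ as $\eps\downarrow0$, because $\eps|y|1_{\{|y|>\eps\}}\le y^2\wedge|y|$. Writing $\gamma_i^\pm$ for the positive and negative parts of $\gamma_i$, define
\[
e_0^+:=\frac{\sigma^2}{2\eps^2}+\frac{\gamma_0^+}{\eps}+1,\quad
e_0^-:=\frac{\sigma^2}{2\eps^2}+\frac{\gamma_0^-}{\eps},\quad
e_1^+:=\frac{\sigma^2}{2\eps^2}+\frac{\gamma_1^+}{\eps},\quad
e_1^-:=\frac{\sigma^2}{2\eps^2}+\frac{\gamma_1^-}{\eps}+1 .
\]
Let $X^{0,\eps}$ and $X^{1,\eps}$ be independent compound Poisson processes on $\eps\Z$. In mode $i$, jumps of at least $n\ge1$ steps upward ($+$) or downward ($-$) occur at total rate
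\[
G_i^\pm(n):=\frac1\eps\int_{n\eps}^{(n+1)\eps}\oP_i^\pm(y)\,\ud y+e_i^\pm1_{\{n=1\}} .
\]
Identifying $\eps\Z$ with $\Z$, the generators are
\[
L_if(x)=\sum_{n\ge1}G_i^+(n)\Delta f(x+n-1)-\sum_{n\ge1}G_i^-(n)\Delta f(x-n).
\]
We have $G_0^+\ge G_1^+$ and $G_0^-\le G_1^-$, both strictly at $n=1$. This is \textbf{(O$'$)}. By \textbf{(U)}, the sequences $G_0^+$ and $G_1^-$ are convex. This is \textbf{(U$'$)}.

Apart from the nearest-neighbor jumps at rates $e_i^\pm$, the jumps of $X^{i,\eps}$ can be obtained from those of $X^i$. A jump $y$ is replaced by a random $y_\eps\in\eps\Z$ of the same sign, whose modulus is $(|y|-\eps)^+$ rounded up or down without bias. Thus $|y|-2\eps\le|y_\eps|\le|y|$. Moreover, $|\E X_1^{i,\eps}-\mu_i|=\eps$ and $\eps^2(e_i^++e_i^-)\to\sigma^2$. By dominated convergence, the characteristic exponent of $X^{i,\eps}$ converges to that of $X^i$. Hence $X^{i,\eps}\to X^i$ in law in the Skorokhod topology \cite[Section VII.3]{JS}.

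The jumps $y_\eps$ with $|y|>1$ are dominated by those of $X^i$. The rest of $X^{i,\eps}$ has jumps bounded by $1$, and its mean and variance are bounded in $\eps$. So the proof of Lemma \ref{moments} gives the same estimate for the walks, uniformly in $\eps$. In particular, $\sup_{s\le t}|X_s^{i,\eps}|^p$ is uniformly integrable.

\subsection{Limit of the value functions}
Let $h_i^\eps(0):=h_i(0)$, and let the derivative of $h_i^\eps$ be that of $h_i$ truncated to $[-1/\eps,1/\eps]$. On the lattice, these costs satisfy \textbf{(C$'$)} with $\beta_+=1/q$. We take $\beta_-=-1/q$ if $E=\R$, and $\beta_-=0$ if $E=[0,\infty)$. In the latter case, the extension of $V_i$ to the left is constant, so $L_i$ acts as the generator of the reflected walk.

Let $V_i^\eps$, $D^\eps$ and $m_i^\eps$ be given by Proposition \ref{walk}, and let $U^{i,\eps}$ and $M^{i,\eps}$ be the corresponding processes. By Dynkin's formula,
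\begin{equation}\label{dynkin}
M_t^{i,\eps}-\int_0^te^{-qs}m_i^\eps(U_s^{i,\eps})\,\ud s\quad\text{is a martingale.}
\end{equation}
Together with \eqref{bellman}, this gives \eqref{mart}. By Lemma \ref{verif}, $V_i^\eps$ is the value function of the lattice problem.

If the same strategy is used from two points $x$ and $y$, the controlled paths stay within $|x-y|$ of each other. Convexity and the growth bound give $|(h_i^\eps)'(x)|\le C(1+|x|)^{p-1}$. The uniform version of Lemma \ref{moments} therefore yields
\[
|V_i^\eps(x)|\le C(1+|x|^p),\qquad |V_i^\eps(x)-V_i^\eps(y)|\le C|x-y|(1+|x|+|y|)^{p-1},
\]
with $C$ independent of $\eps$. Extend $V_i^\eps$ to $E$ by linear interpolation. Along a subsequence, $V_i^\eps$ converges locally uniformly to a continuous function $V_i$ with the same growth. The difference $D=V_0-V_1$ is nondecreasing, with values in $[-K_1,K_0]$. By Lemma \ref{verif}, it remains to check \eqref{mart} for $V_0$ and $V_1$.

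\subsection{Proof of \eqref{mart}}
Start the walks at lattice points $x_\eps\to x$. The reflection map is continuous, so $U^{i,\eps}\to U^i$ in law. Since $U^i$ is a.s.\ continuous at any fixed time $t$, $M_t^{i,\eps}\to M_t^i$ in law. Uniform integrability and \eqref{dynkin} give $\E_xM_t^i\ge V_i(x)$.

For the equality in \eqref{mart}, take $i=0$. We may assume $x<b:=\inf\Gamma_0$, where $\inf\varnothing=\infty$. Let $\ell\in(x,b)$, and let $\rho_\ell$ be the first time at which a path exceeds $\ell$. Since $D(\ell)<K_0$, for small $\eps$ we have $D^\eps<K_0$, and hence $m_0^\eps=0$, at all lattice points up to $\ell$. By \eqref{dynkin},
\[
\E_{x_\eps}M_{t\wedge\rho_\ell}^{0,\eps}=V_0^\eps(x_\eps).
\]
Consider a c\`adl\`ag path $\omega$ that is continuous at $t$. The functional $(t\wedge\rho_\ell,\omega(t\wedge\rho_\ell))$ is Skorokhod continuous at $\omega$ for all but countably many $\ell$. It suffices to exclude the levels at which the running maximum of $\omega$ is flat on an interval, and the values $\omega(s-)$ and $\omega(s)$ at jump times (compare \cite[Section VI.2]{JS}). By Fubini's theorem, for Lebesgue-a.e.\ $\ell$ the functional is a.s.\ continuous at $U^0$. For these $\ell$ we obtain
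\[
\E_xM^0_{t\wedge\rho_\ell}=V_0(x).
\]
Now let $\ell\uparrow b$ through such values. The process $U^0$ is quasi-left-continuous, so $\rho_\ell\uparrow\tau_0$ and $U^0_{t\wedge\rho_\ell}\to U^0_{t\wedge\tau_0}$ a.s. Dominated convergence gives $\E_xM^0_{t\wedge\tau_0}=V_0(x)$.

For $i=1$, use first passage below $\ell\downarrow\sup\Gamma_1$ in the same way. If $E=[0,\infty)$ and $\Gamma_1$ is empty, then $D^\eps(0)>-K_1$ for small $\eps$, so $m_1^\eps\equiv0$ and no stopping is needed. This proves Theorem \ref{main}.\qed

\section{Necessity of the monotonicity condition}\label{sec_sharp}

We prove Theorem \ref{sharp}. Suppose first that $E=\R$ and that $\oP:=\oP_1^-$ is not convex. Take $K_0=0$ and $K_1=1$. Write $\widetilde X$ for the given upper process and put $X^0_t:=\widetilde X_t+\lambda t$. We choose $q$ large and then $\lambda$ large. The idea is that mode $0$ then moves the state upward almost instantly, and the best place to stop depends on the shape of $\oP$.

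Let $\eq$ be an independent exponential time of rate $q$. If $X$ is a \lev process with finite mean and \lev measure $\Pi$, and $\varphi$ is Lipschitz and vanishes near $0$, then
\begin{equation}\label{smalltime}
\lim_{q\to\infty}q\,\E\varphi(X_\eq)=\int\varphi\,\ud\Pi .
\end{equation}
Indeed, if $\varphi$ is smooth with bounded first and second derivatives, then $q\,\E\varphi(X_\eq)=\E L\varphi(X_\eq)\to L\varphi(0)$, where $L$ is the generator of $X$. The general case follows by approximation from above and below.

\subsection{The running cost}
For $\kappa>0$, let $\phi(y):=\min(\kappa y^-,1)$ and
\[
G(y):=\int\phi(y+z)\,\Pi_1(\ud z)=\kappa\int_0^{1/\kappa}\oP(y+s)\,\ud s,\qquad y>0 .
\]
As $\kappa\to\infty$, $G\to\oP$ pointwise, so we can fix $\kappa$ such that $G$ is not convex. The function $G$ is nonincreasing, and it is Lipschitz away from $0$.

Compare $G$ with its greatest convex minorant on a compact interval where it is not convex. This gives $0<x_1<x_3$ and $\alpha_0\ge0$ such that $G(y)+\alpha_0y$ takes the same value at $x_1$ and $x_3$, and is strictly larger in between. Fix $x_2\in(x_1,x_3)$. Let $\alpha$ be slightly larger than $\alpha_0$, let $\alpha'$ be a Lipschitz constant for $G$ on $[x_3,\infty)$, and put
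\[
g(y):=\alpha y^++\alpha'(y-x_3)^+,\qquad f:=G+g .
\]
Then $f$ is increasing on $[x_3,\infty)$, and for some $\theta>0$,
\begin{equation}\label{shape}
f(x_3)<f(x_2),\qquad f(x_1)<\theta<\inf_{y\ge x_2}f(y).
\end{equation}
Fix $x_4\ge x_3$ with $g(x_4)>\theta$. The running cost in both modes is
\[
h(y):=q\kappa y^-+g(y),
\]
which is nonnegative, convex and piecewise linear.

\subsection{Lower bounds}
The cost \eqref{cost} is the expectation of $h(U_\eq)/q$ plus the fees paid up to time $\eq$. Starting from $y$ in mode $1$, either a fee of $1$ is paid by time $\eq$, or $U_\eq=y+X^1_\eq$. Hence $v_1(y)\ge\psi(y)/q$, where
\[
\psi(y):=\E\min\big(h(y+X^1_\eq),q\big)=q\,\E\phi(y+X^1_\eq)+\E\min\big(g(y+X^1_\eq),q\big).
\]
This function does not depend on $\lambda$. As $q\to\infty$, the two terms on the right converge to $G(y)$ and $g(y)$ for $y>0$, by \eqref{smalltime}. Each term is monotone in $y$, so the convergence is uniform on $[x_2,x_4]$. For large $q$, the second term alone exceeds $\theta$ on $[x_4,\infty)$. Thus
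\begin{equation}\label{psi}
\psi(x_2)\to f(x_2),\qquad\text{and}\qquad\psi\ge\theta\ \text{ on }[x_2,\infty)\ \text{ for large }q .
\end{equation}

Now start from $x_1$ in mode $0$. By the strong Markov property at $T_1$, $q$ times the cost of any strategy is at least
\begin{equation}\label{lower}
\E\big[h(x_1+X^0_\eq)1_{\{T_1>\eq\}}+\psi(U_{T_1})1_{\{T_1\le\eq\}}\big]
\ge\theta\Big(\p(x_1+X^0_\eq\ge x_4)-\p(T_1\le\eq,\,U_{T_1}<x_2)\Big).
\end{equation}
For fixed $q$, $\p(x_1+X^0_\eq\ge x_4)\to1$ as $\lambda\to\infty$.

\subsection{An upper bound}
We claim that, for $0<x\le y$,
\begin{equation}\label{upper}
\limsup_{q\to\infty}\ \limsup_{\lambda\to\infty}\ q\,v_0(x)\le f(y).
\end{equation}
Call a jump of $X^1$ \emph{large} if it is below $-y-1/\kappa$, and let $X'$ be $X^1$ with its large jumps deleted. Let $\zeta$ start at $y-x$, increase by the modulus of each large jump, and decrease at rate $\lambda$ while it is positive. Use mode $0$ exactly while $\zeta>0$. Then
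\[
U_t=y+X'_t-\zeta_t+\int_0^t(1-I_s)\,\ud(\widetilde X_s-X^1_s).
\]
The expected time spent in mode $0$ up to time $t$ is at most $C(1+t)/\lambda$. So, for $t>0$, the last two terms tend to $0$ in $L^1$ as $\lambda\to\infty$, and their $L^1$ norms are bounded by $C(1+t)$. A fee is paid only at large jumps, which occur at rate $\oP(y+1/\kappa)$. Therefore
\[
\limsup_{\lambda\to\infty}q\,v_0(x)\le\E h(y+X'_\eq)+\oP(y+1/\kappa).
\]
By \eqref{smalltime}, as $q\to\infty$ the right side tends to
\[
g(y)+\int_{[-y-1/\kappa,\,0)}\kappa(y+z)^-\,\Pi_1(\ud z)+\oP(y+1/\kappa)=f(y).
\]
This proves \eqref{upper}.

\subsection{Conclusion}
Apply \eqref{upper} with $(x,y)=(x_2,x_3)$ and with $x=y=x_1$. By \eqref{shape} and \eqref{psi}, we can fix $q$, and then $\lambda$, so that
\begin{equation}\label{gap}
q\,v_0(x_2)<\psi(x_2)\qquad\text{and}\qquad q\,v_0(x_1)<\theta\,\p(x_1+X^0_\eq\ge x_4).
\end{equation}
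Consider any hysteretic strategy. If $b\le x_2$, it leaves mode $0$ at once when started from $x_2$. Its cost is then at least $\psi(x_2)/q>v_0(x_2)$. If $b>x_2$, start it from $x_1$ in mode $0$. The last probability in \eqref{lower} is zero, so its cost exceeds $v_0(x_1)$. In either case it is not optimal.

If instead $\oP_0^+$ is not convex, apply this argument to the pair $(-X^1,-X^0)$. This settles the case $E=\R$.

For $E=[0,\infty)$, keep the same example and translate it far from the boundary. In the coordinates used above, this amounts to reflecting at $-L$, or at $+L$ in the mirrored case, with $L$ large. Let $q\beta$ be a Lipschitz constant for $h$, so that \textbf{(C)} holds. For any strategy, the reflection changes the cost by at most
\[
C\int_0^\infty e^{-qt}\,\E\Big(\sup_{s\le t}|S_s|-L\Big)^+\ud t .
\]
By Lemma \ref{moments}, this tends to $0$ as $L\to\infty$, uniformly over strategies started from $x_1$ or $x_2$.

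Now take a hysteretic strategy for the reflected problem, and use its switching times in the problem on $\R$. If $b\le x_2$, its cost from $x_2$ is again at least $\psi(x_2)/q$. If $b>x_2$, the last probability in \eqref{lower} is at most $\p(\sup_{s\le\eq}|x_1+X^0_s|\ge L)$, which tends to $0$. Since the inequalities in \eqref{gap} are strict, no hysteretic strategy is optimal once $L$ is large.\qed

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma \ref{moments}}
Write each $X^i$ as the sum of a linear drift, a martingale $N^i$ with jumps bounded by $1$, and the remaining jumps. The remaining jumps contribute at most $B_t$ to $|S_s-x|$. Since $B$ is a subordinator with finite $p$-th moment, $\|B_t\|_p\le C(1+t)$. The drifts contribute at most $Ct$. By the Burkholder--Davis--Gundy inequality, the running supremum of the modulus of the integral of $I$ or $1-I$ against $N^i$ has $L^{2p}$ norm at most $C\|[N^i]_t\|_p^{1/2}$. The process $[N^i]$ is a subordinator with jumps bounded by $1$. Hence $\|[N^i]_t\|_p\le C(1+t)$, with $C$ depending only on $p$ and $\E[N^i]_1$.\qed

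\subsection{Proof of Lemma \ref{verif}}
By \eqref{mart} and the Markov property, $M^i$ is a c\`adl\`ag submartingale, and $M^i_{\cdot\wedge\tau_i}$ is a martingale. Fix a strategy and $t>0$, and put
\[
Z_n:=e^{-qT_n}V_{i_n}(U_{T_n})1_{\{T_n\le t\}} .
\]
On $[T_n,T_{n+1}]$, the process $U$ evolves as $U^{i_n}$ started from $U_{T_n}$, driven by increments independent of $\mathcal F_{T_n}$. Optional sampling and the inequality $V_i\le V_{1-i}+K_i$ give
\begin{multline*}
\E Z_n\le\E\Big[\int_{T_n\wedge t}^{T_{n+1}\wedge t}e^{-qs}h_{i_n}(U_s)\,\ud s+e^{-qt}V_{i_n}(U_t)1_{\{T_n\le t<T_{n+1}\}}\\
+e^{-qT_{n+1}}K_{i_n}1_{\{T_{n+1}\le t\}}+Z_{n+1}\Big].
\end{multline*}
For the hysteretic strategy this is an equality. Indeed, the submartingale is then stopped on entering $\Gamma_{i_n}$, and $V_i=V_{1-i}+K_i$ on the closed set $\Gamma_i$.

Sum over $n$, and then let $t\to\infty$. By Lemma \ref{moments}, $\E Z_n\to0$ as $n\to\infty$, and $e^{-qt}\E\max_i|V_i(U_t)|\to0$ as $t\to\infty$. Hence $V_i(x)$ is at most the cost of any strategy, with equality for the hysteretic one. The lattice case is identical.\qed

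\end{document}
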